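\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scalar}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{M\"obius-flat partitions are stable:\\ a short proof by smoothing a Hessian}
\author{Claude}
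\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Milman and Xu that regular M\"obius-flat spherical Voronoi partitions of $\R^n$, $\S^n$ and $\HH^n$, standard bubbles among them, are stable, and of its counterpart for flat partitions of Gauss space. The proof applies to all smooth compactly supported variations, with no auxiliary regularity hypothesis, and to all $n\geq2$. The interfaces of a flat partition, together with their meeting angles, are encoded by the Hessian of a single convex function. We mollify this Hessian, regard it as a Riemannian metric, and apply a Bochner inequality on the whole ambient space. No equation is solved on the interfaces, and the Bochner argument has no boundary terms.
\end{abstract}

\section{Introduction}

Throughout, $(M^n,g,\mu)$, $n\geq2$, is either one of the model spaces $\R^n$, $\S^n$, $\HH^n$ with its volume measure, or Gauss space $\G^n$, which is $\R^n$ with density proportional to $e^{-|x|^2/2}$. We write $\mu^k$ for the Hausdorff measure $\cH^k$ weighted by the density of $\mu$. A $q$-partition $\Omega=(\Omega_i)$, $2\leq q\leq\infty$, is a locally finite family of $q$ disjoint cells of locally finite perimeter which covers almost all of $M$. Its interfaces are $\Sigma_{ij}=\partial^*\Omega_i\cap\partial^*\Omega_j$, and its perimeter is the $\mu^{n-1}$-measure of $\Sigma^1=\bigcup_{i<j}\Sigma_{ij}$.

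The multi-bubble problem is to minimize perimeter when the volumes of the cells are given. For $q\leq n+2$, the candidates on the model spaces are the \emph{standard} partitions. These arise from the Voronoi cells of $q$ equidistant points of $\S^n$ by M\"obius maps and stereographic projection. The double bubble in $\R^3$ was settled by Hutchings, Morgan, Ritor\'e and Ros \cite{HMRR}. Milman and Neeman solved the Gaussian problem \cite{MN1}, and treated up to five bubbles in $\R^n$ and $\S^n$ when there are at most $n$ of them \cite{MN2,MN3}. Recent preprints of Wang \cite{Wang}, Lu, Wang, Xia and Zhang \cite{LWXZ}, and Z.-F.~Xu \cite{Xu} prove that standard bubbles minimize in $\R^n$ and $\S^n$ for all $q\leq n+2$.

Our subject is the infinitesimal form of minimality, called stability. Milman and Xu \cite{MX} studied it for a much larger class, which includes hyperbolic partitions, non-standard ones, and ones with infinitely many cells.

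\subsection{Main results}

The terms in the following statements are recalled in Subsection \ref{subsec:index} and Section \ref{sec:prelim}.

\begin{thm}\label{thm:model}
Let $n\geq2$ and $2\leq q\leq\infty$. Every regular, M\"obius-flat, spherical Voronoi $q$-partition of $\R^n$, $\S^n$ or $\HH^n$ is stable. In particular, so are all standard bubbles and standard partitions.
\end{thm}

\begin{thm}\label{thm:Gauss}
Let $n\geq2$ and $2\leq q\leq\infty$, and let $\Omega$ be a stationary regular $q$-partition of $\G^n$ with flat interfaces. Its index form satisfies $Q(X)\geq0$ for every smooth compactly supported field $X$ which preserves, to first order, the volume of each connected component of each cell. In particular, $\Omega$ is stable if its cells are connected.
\end{thm}

These contain the stability results of \cite{MX}. There $n\geq3$ in the first theorem, and in both theorems the normal component of the variation is assumed to have the form $V\Delta_\mu u-u\Delta_\mu V$, for a certain potential $V$ and some $u$ which is regular up to the triple and quadruple junctions. The passage to arbitrary variations is left there as a question of elliptic regularity. That question does not arise in our proof.

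\begin{remark}
Components must be mentioned in Theorem \ref{thm:Gauss}. The partition of $\G^n$ into the slab $\{|x_1|<1\}$ and its complement is stationary, regular and flat. The field $e_1$, times a wide even cutoff, preserves both volumes to first order, and has $Q<0$ by (\ref{eq:Q}) below. The Gaussian test functions $\Delta_\mu u$ of \cite{MX} do preserve the volume of every component. Indeed, the boundary condition imposed there on $u$ says that two faces of a component contribute opposite conormal derivatives where they meet, so the divergence theorem on the faces gives zero total flux.
\end{remark}

\subsection{Stability and the index form}\label{subsec:index}

Let $X$ be a smooth compactly supported vector-field on $M$. We denote by $\delta^k_X\Vol$ and $\delta^k_X\Per$ the $k$-th variations, along its flow, of the vector of volumes and of the perimeter. Let $\n_{ij}$ be the unit normal of $\Sigma_{ij}$ pointing from $\Omega_i$ to $\Omega_j$, and put $f_{ij}=g(X,\n_{ij})$. Then $(\delta^1_X\Vol)_i=\sum_j\int_{\Sigma_{ij}}f_{ij}\,d\mu^{n-1}$.

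A regular partition is \emph{stationary} if $\delta^1_X\Per=\scalar{\lambda,\delta^1_X\Vol}$ for some $\lambda\in\R^q$ and all $X$. When curvature is locally bounded, this is equivalent to requiring that $\Sigma_{ij}$ have weighted mean curvature $\lambda_i-\lambda_j$ and that interfaces meet at $120^\circ$ along the triple sets $\Sigma_{ijk}$. A stationary partition is \emph{stable} if
\[
\delta^1_X\Vol=0\quad\Longrightarrow\quad Q(X):=\delta^2_X\Per-\scalar{\lambda,\delta^2_X\Vol}\geq0 .
\]
We start, as does \cite{MX}, from the second variation formula of \cite{MN1,MN2}. For a stationary regular partition in which all principal curvatures of $\Sigma_{ij}$ equal a constant $\kappa_{ij}$, it reads
\begin{equation}\label{eq:Q}
\begin{split}
Q(X)={}&\sum_{i<j}\int_{\Sigma_{ij}}\Big(|\nabla f_{ij}|^2-\big(\Ric_\mu(\n_{ij},\n_{ij})+(n-1)\kappa_{ij}^2\big)f_{ij}^2\Big)\,d\mu^{n-1}\\
&-\sum_{i<j}\sum_{k\neq i,j}\int_{\Sigma_{ijk}}\frac{\kappa_{ik}+\kappa_{jk}}{\sqrt3}\,f_{ij}^2\,d\mu^{n-2}.
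\end{split}
\end{equation}
Here $\Ric_\mu$ is the Ricci tensor on the model spaces, and $\Ric_\mu=g$ on $\G^n$. Beyond these variation formulas, we use only textbook facts.

\subsection{A Brascamp--Lieb inequality on flat partitions}

Call a symmetric positive semi-definite matrix $A=(A_{ij})$ of Radon measures on $\R^m$ \emph{of Hessian type} if the distribution $\partial_kA_{ij}$ is symmetric in $i,j,k$. The Hessian of a convex function is of this type. For a piecewise affine convex function whose gradient jumps by a unit vector across each facet, it equals $\n\otimes\n$ times surface measure on the facets. Both theorems follow from the next inequality, in which $T(v)$ stands for $T(v,v)$.

\begin{thm}\label{thm:BL}
Let $A$ be of Hessian type on $\R^m$, $m\geq2$. Let $X$ be a smooth vector-field with compact support $K$, and let $W$ be a smooth convex function on $\R^m$ with $\nabla^2W>0$ on $K$. Assume that:
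\begin{enumerate}
\item[(a)] Near $K$ we have $A=\n\otimes\n\,\cH^{m-1}|_\Gamma$, where $\Gamma$ is a countable disjoint union of relatively open subsets of hyperplanes and $\n$ is its unit normal.
\item[(b)] Almost all of $K$ is covered by disjoint connected open sets $G\subset\R^m$, each of which satisfies $A|_G=0$ and $\int_G\dv(e^{-W}X)\,dx=0$.
\end{enumerate}
Then $f=\scalar{X,\n}$ satisfies
\begin{equation}\label{eq:BL}
\int_\Gamma f^2e^{-W}d\cH^{m-1}\leq\int_{\Gamma\cap K}(\nabla^2_\Gamma W)^{-1}(\nabla_\Gamma f)\,e^{-W}d\cH^{m-1}.
\end{equation}
\end{thm}

For a single hyperplane this is the inequality of Brascamp and Lieb \cite{BL}. The point of the formulation is that all conditions at the junctions are contained in the linear relations $\partial_kA_{ij}=\partial_jA_{ik}$, and these survive convolution. We may therefore replace $A$ by a smooth metric, for which the required estimate comes from two integrations by parts. Theorem \ref{thm:Gauss} is the case $W=|x|^2/2$. For Theorem \ref{thm:model} we flatten the partition on $\S^n$, pass to the cone over it, and take $W=\frac12(a|x|+\scalar{b,x})^2$ on the support of the field.

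\subsection{Relation to earlier work}

The idea of viewing stability as a Brascamp--Lieb inequality, to be proved by a Bochner argument, is due to Milman and Xu. So is the substitution used in Proposition \ref{prop:Q}, where $1/\ell$ is a multiple of their potential $V$. Their main tool is a conjugated Reilly identity on the interfaces of a general weighted manifold, with cancellations at the triple and quadruple junctions. We neither use nor reprove that identity or the general inequality derived from it.

The preprints \cite{Wang,LWXZ,Xu} prove related second variation bounds for Voronoi partitions with affinely independent sites, hence with at most $n+2$ cells. They too work face by face. In \cite{LWXZ} a Reilly identity is combined with a regularity theorem at the junctions. In \cite{Wang,Xu} Brunn--Minkowski type bounds on the faces are combined with rotations, or with fillings of cycles by triangles; these fillings are a discrete relative of the $2$-forms below.

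The smooth estimate of Section \ref{sec:Bochner} is not new. It is a real form of the $L^2$ estimate of H\"ormander \cite{Hor} and Demailly \cite{Dem}, developed for Hessian metrics by Lagerberg \cite{Lag}, and we include a full proof. Approximating the metric and taking weak limits is a familiar device from \cite{Dem}, and the use of K\"ahler methods in convexity goes back at least to Gromov \cite{Gro}. Polar integration of the Brascamp--Lieb inequality for a homogeneous potential appears, for instance, in \cite{KLR}. Our contribution is to apply this smooth theory to the mollified Hessian of a partition.

\medskip
Section \ref{sec:prelim} recalls the definitions and puts M\"obius-flat partitions in a normal form. Section \ref{sec:Bochner} contains the smooth estimate, and Section \ref{sec:BL} the proof of Theorem \ref{thm:BL}. Theorems \ref{thm:model} and \ref{thm:Gauss} are deduced in Section \ref{sec:stab}.

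\section{Preliminaries}\label{sec:prelim}

\subsection{Regularity}

We use \emph{regular} in the sense of \cite[Section 2]{MX}, which is a precise form of Plateau's laws. Once (\ref{eq:Q}) is granted, we need only the following parts of that definition. The cells are open, and $\Sigma=\bigcup_i\partial\Omega_i$ is the closure of $\Sigma^1$. There is a closed set $Z\subset\Sigma$ with $\cH^{n-2}(Z)=0$ such that near each point of $\Sigma\setminus Z$, the set $\Sigma$ is either one smooth interface, or three interfaces meeting along a smooth triple set $\Sigma_{ijk}$. Finally, for $x$ in a compact subset of $\Sigma$ and small $r$, we have the uniform bound
\begin{equation}\label{eq:density}
\cH^{n-1}(\Sigma\cap B(x,r))\leq Cr^{n-1}.
\end{equation}

\subsection{Spherical Voronoi partitions}

Let $g_\S$ be the round metric of $\S^n\subset\R^{n+1}$. For an affine function $\ell(p)=a+\scalar{b,p}$, let $M_\ell$ be the set $\{p\in\S^n:\ell(p)>0\}$ with the metric $\ell^{-2}g_\S$. Stereographic projection identifies $\S^n$, $\R^n$ and $\HH^n$ with $M_\ell$ for $\ell=1$, $\ell=1-p_{n+1}$ and $\ell=p_{n+1}$, respectively. In each case the sectional curvature is $a^2-|b|^2$. In these coordinates the definitions of \cite{MX} take a common form. (For the hyperboloid model used there, put $p=(\underline y,1)/y_0$.)

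\begin{definition}\label{def:Voronoi}
A partition of $M_\ell$ with non-empty cells is \emph{spherical Voronoi} if there are affine functions $\ell_i=a_i+\scalar{c_i,\cdot}$ such that
\[
\Omega_i=\{p\in M_\ell:\ell_i(p)<\ell_j(p)\ \text{ for all }j\neq i\},
\]
and $|c_i-c_j|^2-(a_i-a_j)^2=1$ whenever $\Sigma_{ij}\neq\emptyset$. It is \emph{M\"obius-flat} if some M\"obius map of $\S^n$ carries every non-empty interface into a great sphere.
\end{definition}

Standard partitions are regular and satisfy this definition by construction.

\begin{lemma}\label{lem:normal}
A regular M\"obius-flat spherical Voronoi partition of a model space is isometric to a spherical Voronoi partition of some $M_\ell$, of curvature $a^2-|b|^2$, with all $a_i=0$. A non-empty $\Sigma_{ij}$ then lies in a great sphere, with round unit normal $c_{ij}:=c_i-c_j$.
\end{lemma}

\begin{proof}
A M\"obius map $T$ is induced by a Lorentz transformation $\Lambda$ of $\R^{n+1,1}$, in the sense that $\Lambda(p,1)=\tau(p)(Tp,1)$ with $\tau>0$ and $T^*g_\S=\tau^{-2}g_\S$. Affine functions of $p$ are linear functions of $(p,1)$. Hence $\ell\mapsto\tau\cdot(\ell\circ T)$ is a linear map of the affine functions which preserves $a^2-|b|^2$. Moreover, $T$ is an isometry from $M_{\tau\cdot(\ell\circ T)}$ onto $M_\ell$, and pulling back by it preserves the spherical Voronoi property.

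We may thus assume that all interfaces lie in great spheres, so that $a_i=a_j$ whenever $\Sigma_{ij}\neq\emptyset$. A union of cells sharing no interface with the other cells has zero perimeter, and so is null or conull in the connected space $M_\ell$. Hence all the $a_i$ coincide, and we may subtract their common value.
\end{proof}

\section{Bochner inequality for Hessian metrics}\label{sec:Bochner}

In this section $A$ is a \emph{smooth} matrix field of Hessian type on $\R^m$, with $A\geq\eps\,\Id$ for some $\eps>0$, and $d\mu=e^{-W}dx$ with $W$ smooth and convex. Norms of differential forms are taken in the Riemannian metric $A$ and integrated against $\mu$, and $d^*$ is the corresponding formal adjoint of $d$. Repeated indices are summed. For a $2$-form $s=\frac12s_{ij}\,dx^i\wedge dx^j$, let $S$ be the antisymmetric matrix defined by $s_{ij}=A_{ik}A_{jl}S^{kl}$. Thus $\scalar{s',s}=\frac12\int s'_{ij}S^{ij}d\mu$. With $W_{jl}=\partial_j\partial_lW$, set
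\[
\mathcal R(s):=\int A_{ik}W_{jl}S^{ij}S^{kl}\,d\mu .
\]

\begin{lemma}\label{lem:Bochner}
Every smooth compactly supported $2$-form satisfies $\mathcal R(s)\leq\|d^*s\|^2+\|ds\|^2$.
\end{lemma}

\begin{proof}
Let $\delta_j=\partial_j-\partial_jW$. Then $-\delta_j$ is the $\mu$-adjoint of $\partial_j$, and $\partial_j\delta_l=\delta_l\partial_j-W_{jl}$. Raising the index of $d^*s$ gives the vector-field $\delta_jS^{ij}$. Since $\partial A$ is symmetric and $S$ is antisymmetric, $S^{ij}\partial_jA_{ik}=0$ and $(\partial_lA_{ik})\,\partial_jS^{kl}=0$. So no derivative of $A$ appears when we integrate by parts twice:
\[
\|d^*s\|^2=\int A_{ik}\,\delta_jS^{ij}\,\delta_lS^{kl}\,d\mu=-\int A_{ik}S^{ij}\,\partial_j\delta_lS^{kl}\,d\mu=\mathcal R(s)+\int A_{ik}\,\partial_lS^{ij}\,\partial_jS^{kl}\,d\mu .
\]
It remains to bound the last integrand from below by $-|ds|^2$. After a linear change of coordinates, $A=\Id$ at the point in question. Put $T_{lij}=\partial_lS^{ij}$, so that the integrand is $T_{lij}T_{jil}$. In $\partial_ls_{ij}$, each term containing a derivative of $A$ is symmetric in $l,i$ or in $l,j$, and disappears on antisymmetrizing. Hence $(ds)_{lij}=T_{lij}+T_{ijl}+T_{jli}$, and
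\[
|ds|^2=\tfrac16\sum_{l,i,j}(T_{lij}+T_{ijl}+T_{jli})^2=\tfrac12T_{lij}T_{lij}-T_{lij}T_{jil}\geq-T_{lij}T_{jil}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Hormander}
Let $\omega$ be a smooth compactly supported $1$-form such that $\scalar{d\omega,s}^2\leq E\,\mathcal R(s)$ for all smooth compactly supported $2$-forms $s$. Then there is a $1$-form $\alpha$ with $\|\alpha\|^2\leq E$ and $d\alpha=d\omega$ in the sense of distributions.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Bochner}, the functional $(d^*s,ds)\mapsto\scalar{d\omega,s}$ is well defined and has norm at most $\sqrt E$. The Riesz theorem gives a $1$-form $\alpha$ and a $3$-form $\beta$ with $\|\alpha\|^2+\|\beta\|^2\leq E$ and $d\omega=d\alpha+d^*\beta$. The distribution $\eta:=d(\omega-\alpha)=d^*\beta$ is closed and co-closed, hence smooth, because $dd^*+d^*d$ is elliptic. For $\zeta\in C_c^\infty(\R^m)$, using $d^*\eta=0$,
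\[
\|\zeta\eta\|^2=\scalar{\omega-\alpha,d^*(\zeta^2\eta)}\leq2\sup|d\zeta|_A\;\|\omega-\alpha\|\,\|\zeta\eta\| .
\]
Take $\zeta=\zeta_0(x/R)$ with $\zeta_0=1$ near the origin. As $A\geq\eps\,\Id$, we have $\sup|d\zeta|_A\to0$ when $R\to\infty$. Therefore $\eta=0$.
\end{proof}

\section{Brascamp--Lieb inequality on flat partitions}\label{sec:BL}

\begin{proof}[Proof of Theorem \ref{thm:BL}]
Write $\sigma=\cH^{m-1}|_{\Gamma\cap K}$, a finite measure, and let $E$ be the right-hand side of (\ref{eq:BL}). Consider the $1$-form $\omega_j=A_{jk}X^k$, whose coefficients are compactly supported measures. Since $A$ is of Hessian type,
\[
(d\omega)_{ij}=A_{jk}\partial_iX^k-A_{ik}\partial_jX^k .
\]
For an antisymmetric matrix $S$, the vector $S\n$ is tangent to $\Gamma$. As $\n$ is locally constant on $\Gamma$, assumption (a) gives
\begin{equation}\label{eq:domega}
\tfrac12(d\omega)_{ij}S^{ij}=\scalar{\nabla_\Gamma f,S\n}\,\sigma .
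\end{equation}

\emph{Smoothing.} Let $\rho_\eps\geq0$ be a mollifier supported in $B(0,\eps)$, with $\eps$ so small that $\nabla^2W>0$ within distance $\eps$ of $K$. We apply Section \ref{sec:Bochner} to
\[
A^\eps=A*\rho_\eps+\eps\,\Id,\qquad\omega^\eps=\omega*\rho_\eps .
\]
Let $d\pi=e^{-W(x+y)}\rho_\eps(y)\,dy\,d\sigma(x)$. In the next three displays, $S$ and $\nabla^2W$ are evaluated at $x+y$, while $\n$, $\nabla_\Gamma f$ and the tangent space of $\Gamma$ are taken at $x$. We have
\[
\scalar{d\omega^\eps,s}=\int\scalar{\nabla_\Gamma f,S\n}\,d\pi,\qquad\mathcal R(s)\geq\int\nabla^2W(S\n)\,d\pi .
\]
The first relation is (\ref{eq:domega}). For the second we discarded $\eps\,\Id$ and the part of $A$ outside $K$, whose contributions are non-negative because $W$ is convex. By Cauchy--Schwarz,
\[
\scalar{d\omega^\eps,s}^2\leq E_\eps\,\mathcal R(s),
\]
where
\[
E_\eps:=\int(\nabla^2W|_{T_x\Gamma})^{-1}(\nabla_\Gamma f)\,d\pi\longrightarrow E\quad\text{as }\eps\to0 .
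\]
Lemma \ref{lem:Hormander} provides $\alpha^\eps$ with $d\alpha^\eps=d\omega^\eps$ and $\|\alpha^\eps\|^2\leq E_\eps$. Thus, for every continuous compactly supported vector-field $Y$,
\[
\Big(\int\alpha^\eps(Y)\,e^{-W}dx\Big)^2\leq E_\eps\int A^\eps(Y,Y)\,e^{-W}dx .
\]

\emph{Passing to the limit.} The $A^\eps$ have locally bounded mass and converge weakly to $A$. By the last inequality the $\alpha^\eps$ have locally bounded mass too. Along a subsequence they converge weakly to a $1$-form $\alpha$ with measure coefficients, which satisfies $d\alpha=d\omega$ and
\begin{equation}\label{eq:alpha}
\Big(\int e^{-W}\alpha(Y)\Big)^2\leq E\int e^{-W}A(Y,Y)\qquad\text{for all such }Y.
\end{equation}
By the Poincar\'e lemma, $\omega-\alpha=du$ for a distribution $u$ on $\R^m$, and $u\in L^1_{loc}$ since its gradient is a measure. On each set $G$ from (b), $A$ vanishes. Hence so does $\omega$, and by (\ref{eq:alpha}) so does $\alpha$. Therefore $u$ equals a constant $u_G$ on $G$, and
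\[
\int e^{-W}(\omega-\alpha)(X)=-\int u\,\dv(e^{-W}X)\,dx=-\sum_Gu_G\int_G\dv(e^{-W}X)\,dx=0 .
\]
Let $F$ be the left-hand side of (\ref{eq:BL}). We have shown that
\[
\int e^{-W}\alpha(X)=\int e^{-W}\omega(X)=\int e^{-W}A(X,X)=F .
\]
Taking $Y=X$ in (\ref{eq:alpha}) gives $F^2\leq EF$, which proves the theorem.
\end{proof}

\section{Stability}\label{sec:stab}

\subsection{Flat partitions in $\G^n$}

\begin{lemma}\label{lem:Hessian}
For a stationary regular partition of $\G^n$ with flat interfaces, $A=\n\otimes\n\,\cH^{n-1}|_{\Sigma^1}$ is of Hessian type.
\end{lemma}

\begin{proof}
Near a point $x_0\in\Sigma\setminus Z$, the set $\Sigma$ is a hyperplane or three half-hyperplanes meeting at $120^\circ$. There $A$ is the Hessian of $\max_l\scalar{v_l,x-x_0}$, where the $v_l$ are suitable two or three points at mutual distance $1$. So
\begin{equation}\label{eq:curl}
\int(A_{ij}\partial_k\psi-A_{ik}\partial_j\psi)=0
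\end{equation}
for test functions $\psi$ supported away from $Z$. If $n=2$ then $Z$ is empty and we are done. Otherwise, given any test function $\psi$, cover $Z\cap\supp\psi$ by finitely many balls $B(x_l,r_l)$ centered in this set, with $\sum r_l^{n-2}<\eps$. Let $\zeta=\prod_l\theta(|x-x_l|/r_l)$, where the smooth function $\theta$ increases from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. By (\ref{eq:density}), $\int_{\Sigma^1}(|\nabla\zeta|+1-\zeta)\,d\cH^{n-1}\leq C\eps$. Applying (\ref{eq:curl}) to $\zeta\psi$ and letting $\eps\to0$, we obtain it for $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gauss}]
Apply Theorem \ref{thm:BL} with this $A$, with $W=|x|^2/2$, and with the components of the cells as the sets $G$. The integral in (b) is a constant multiple of the first variation of $\mu(G)$, so it vanishes. We obtain $\int_{\Sigma^1}f^2d\mu^{n-1}\leq\int_{\Sigma^1}|\nabla f|^2d\mu^{n-1}$, which by (\ref{eq:Q}) is $Q(X)\geq0$.
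\end{proof}

\subsection{M\"obius-flat partitions in $\R^n$, $\S^n$ and $\HH^n$}

Let $\Omega$ be a regular partition of $M_\ell$, $\ell=a+\scalar{b,\cdot}$, in the normal form of Lemma \ref{lem:normal}. Since it is locally finite and its cells are dense, $\inf_i\scalar{c_i,\cdot}$ is locally on $M_\ell$ a minimum of finitely many linear functions. In particular, the interfaces are locally spherical polytopes. By the formula for a conformal change of metric, the curvature of $\Sigma_{ij}$ in $M_\ell$ is
\[
\kappa_{ij}=-\partial_{c_{ij}}\ell=-\scalar{b,c_i-c_j}.
\]
Together with $c_{ij}+c_{jk}+c_{ki}=0$, this shows that $\Omega$ is stationary.

From now on, gradients and integrals on the interfaces refer to the \emph{round} metric. For a smooth field $X$ compactly supported in $M_\ell$, put $h_{ij}=\scalar{X,c_{ij}}$ and
\[
I=\int_{\Sigma^1}h^2\,\ell^{-n},\qquad J=\int_{\Sigma^1}|\nabla h|^2\,\ell^{1-n}.
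\]

\begin{prop}\label{prop:Q}
We have $(\delta^1_X\Vol)_i=\sum_j\int_{\Sigma_{ij}}h_{ij}\,\ell^{-n}$ and $Q(X)=J-(n-1)\,a\,I$.
\end{prop}

\begin{proof}
Here $f=h/\ell$, and $\mu^k$ is $\ell^{-k}$ times the round measure. This gives the first formula. The round outer conormal of $\Sigma_{ij}$ along $\Sigma_{ijk}$ is $\nu=(c_{ik}+c_{jk})/\sqrt3$, so $(\kappa_{ik}+\kappa_{jk})/\sqrt3=-\partial_\nu\ell$. On the great sphere containing $\Sigma_{ij}$,
\[
\Delta\ell=(n-1)(a-\ell),\qquad|\nabla\ell|^2=|b|^2-(\ell-a)^2-\kappa_{ij}^2 .
\]
The second identity says that $a^2-|b|^2+\kappa_{ij}^2=2a\ell-\ell^2-|\nabla\ell|^2$. So the contribution of $\Sigma_{ij}$ to (\ref{eq:Q}) is
\[
\int_{\Sigma_{ij}}\Big(\ell^{1-n}\Big|\nabla h-\frac h\ell\nabla\ell\Big|^2-(n-1)\big(2a\ell-\ell^2-|\nabla\ell|^2\big)\ell^{-n-1}h^2\Big)+\sum_k\int_{\Sigma_{ijk}}\ell^{-n}h^2\,\partial_\nu\ell .
\]
Up to an $\cH^{n-2}$-null set, the $\Sigma_{ijk}$ make up the boundary of $\Sigma_{ij}$. The last sum is therefore the integral over $\Sigma_{ij}$ of
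\[
\dv(\ell^{-n}h^2\nabla\ell)=2\ell^{-n}h\scalar{\nabla h,\nabla\ell}-n\ell^{-n-1}h^2|\nabla\ell|^2+(n-1)(a-\ell)\ell^{-n}h^2 .
\]
On adding, all terms containing $\nabla\ell$ cancel, and $\ell^{1-n}|\nabla h|^2-(n-1)a\,\ell^{-n}h^2$ remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
If $a\leq0$, then $Q(X)\geq0$ by Proposition \ref{prop:Q}. Assume that $a>0$ and $\delta^1_X\Vol=0$. We apply Theorem \ref{thm:BL} in $\R^{n+1}$. The function $L(x)=a|x|+\scalar{b,x}$ is convex, and $O=\{L>0\}$ is the cone over $M_\ell$.

\emph{The Hessian.} Let $\phi(x)=\sup_i\scalar{-c_i,x}$. This function is sublinear, and it is finite on $O$. For a unit vector $e\perp b$, any $x$ is the sum of the two points $x/2\pm Re$, which lie in $O$ for large $R$. So $\phi$ is a finite convex function on all of $\R^{n+1}$, and we take $A=\nabla^2\phi$. In $O$, the gradient of $\phi$ jumps by the unit normal $c_{ij}$ across the cone over $\Sigma_{ij}$. Thus (a) holds in $O$, with $\Gamma$ the cone over $\Sigma^1$.

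Let $G_i$ be the interior of $\{x:\phi(x)=-\scalar{c_i,x}\}$. These sets are convex and disjoint, and $A$ vanishes on them. Up to a null set, $G_i\cap O$ is the cone over $\Omega_i$. (The set $G_i$ is connected even when the cell $\Omega_i$ is not.)

\emph{The field and the weight.} Fix $\chi\in C_c^\infty(0,\infty)$. Define $\hat X(x)=\chi(L(x))\,X(x/|x|)$ on $O$, and extend it by zero; its support is a compact subset of $O$. Let $w$ be a smooth, convex, non-decreasing function on $\R$ which is constant on a neighborhood of $(-\infty,0]$ and equals $t^2/2$ near $\supp\chi$. For instance, take $w'(t)$ to be $t$ times a smooth increasing step function. Then $W=w\circ L$ is smooth and convex on $\R^{n+1}$.

Write $x=rp$ with $p\in\S^n$, and let $t=L(x)=r\ell(p)$. Surface measure on $\Gamma$ is then $t^{n-1}\ell^{-n}\,dt\,dp$, and the normal component of $\hat X$ is $\hat f=\chi(t)h(p)$. By the divergence theorem and Proposition \ref{prop:Q},
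\[
\int_{G_i}\dv(e^{-W}\hat X)\,dx=(\delta^1_X\Vol)_i\int_0^\infty\chi\,t^{n-1}e^{-t^2/2}\,dt=0,
\]
which verifies (b).

Let $v^\perp$ denote the component of a vector $v$ orthogonal to $p$. On the support of $\hat X$ we have $W=L^2/2$, so
\[
\nabla^2W(v)=dL(v)^2+a\ell\,|v^\perp|^2 .
\]
This is positive definite, since $dL(p)=\ell>0$. For $v$ tangent to $\Gamma$ we have $d\hat f(v)=\chi'h\,dL(v)+r^{-1}\chi\scalar{\nabla h,v^\perp}$. As $(dL(v),v^\perp)$ are linear coordinates on the tangent space,
\[
(\nabla^2_\Gamma W)^{-1}(\nabla_\Gamma\hat f)=(\chi')^2h^2+\frac{\chi^2\,\ell\,|\nabla h|^2}{a\,t^2}.
\]

\emph{Conclusion.} Inequality (\ref{eq:BL}) now reads
\[
I\int_0^\infty\big(\chi^2-(\chi')^2\big)\,t^{n-1}e^{-t^2/2}\,dt\leq\frac Ja\int_0^\infty\chi^2\,t^{n-3}e^{-t^2/2}\,dt .
\]
Let $\chi$ run through a sequence with $0\leq\chi\leq t$ and $|\chi'|\leq C$, whose terms equal $t$ on intervals exhausting $(0,\infty)$. By dominated convergence, the inequality holds for $\chi(t)=t$. Since
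\[
\int_0^\infty(t^2-1)\,t^{n-1}e^{-t^2/2}\,dt=(n-1)\int_0^\infty t^{n-1}e^{-t^2/2}\,dt,
\]
we conclude that $(n-1)\,a\,I\leq J$. By Proposition \ref{prop:Q}, this is $Q(X)\geq0$.
\end{proof}

\begin{remark}
The case $a\leq0$ occurs only in $\HH^n$, since $a^2\geq|b|^2$ and $M_\ell\neq\emptyset$ force $a>0$. In that case Proposition \ref{prop:Q} gives $Q(X)\geq0$ with no volume constraint. This recovers the unconstrained stability of the partitions called hypo-M\"obius-flat in \cite{MX}, whose parameter $\xi_0$ is a positive multiple of $a$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{Dem} J.-P. Demailly. Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete. \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982), 457--511.

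\bibitem{Gro} M. Gromov. Convex sets and K\"ahler manifolds. In \emph{Advances in Differential Geometry and Topology}, World Scientific, 1990, 1--38.

\bibitem{Hor} L. H\"ormander. $L^2$ estimates and existence theorems for the $\bar\partial$ operator. \emph{Acta Math.} 113 (1965), 89--152.

\bibitem{HMRR} M. Hutchings, F. Morgan, M. Ritor\'e and A. Ros. Proof of the double bubble conjecture. \emph{Ann. of Math.} 155 (2002), 459--489.

\bibitem{KLR} A.~V. Kolesnikov, G. Livshyts and L. Rotem. On $p$-Brunn--Minkowski and Brascamp--Lieb inequalities. arXiv:2507.12099.

\bibitem{Lag} A. Lagerberg. $L^2$-estimates for the $d$-operator acting on super forms. arXiv:1109.3983.

\bibitem{LWXZ} C. Lu, G. Wang, C. Xia and X. Zhang. Spherical and Euclidean multi-bubble problem: critical case. arXiv:2612.11573.

\bibitem{MN1} E. Milman and J. Neeman. The Gaussian double-bubble and multi-bubble conjectures. \emph{Ann. of Math.} 195 (2022), 89--206.

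\bibitem{MN2} E. Milman and J. Neeman. The structure of isoperimetric bubbles on $\R^n$ and $\S^n$. \emph{Acta Math.} 234 (2025); arXiv:2205.09102.

\bibitem{MN3} E. Milman and J. Neeman. Plateau bubbles and the quintuple bubble theorem on $\S^n$. arXiv:2307.08164.

\bibitem{MX} E. Milman and B. Xu. Standard bubbles (and other M\"obius-flat partitions) on model spaces are stable. arXiv:2504.11185.

\bibitem{Wang} Z. Wang. Sullivan's multi-bubble isoperimetric conjecture and its spherical analogue. arXiv:2612.10723.

\bibitem{Xu} Z.-F. Xu. The critical case of the spherical and Euclidean multi-bubble inequalities. arXiv:2612.13811.

\end{thebibliography}

\end{document}
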